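\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Ball}[1]{{\rm Ball}(#1)}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Banach Spaces and Operator Spaces which are Spaces of Compact Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which separable Banach spaces are isometric to spaces of compact operators from $Y$ to $Y^*$, when $Y$ is required to be reflexive, superreflexive, or uniformly convex. They are, respectively, the spaces with separable dual, the spaces with Szlenk index at most $\omega$, and the asymptotically uniformly smooth spaces. The first result has a version which preserves all the matrix norms of an operator space. Consequently every separable one-sided $M$-embedded operator space is a space of compact operators on a reflexive space, in analogy with Kaplansky's dual $C^*$-algebras.
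\end{abstract}

\maketitle

\section{Introduction}

The $M$-ideals of Alfsen and Effros \cite{AE} are a Banach space substitute for the closed ideals of a $C^*$-algebra. The model of a space which is an $M$-ideal in its bidual is the space $\K(H)$ of compact operators. Much of the theory of these $M$-embedded spaces (see \cite{HWW}) consists in recovering features of $\K(H)$ from that single hypothesis. Effros and Ruan \cite{ER1} carried $M$-ideals over to operator spaces, and Blecher, Effros and Zarikian \cite{BEZ} did so in a one-sided form. Sharma \cite{Sh} then studied the one-sided $M$-embedded operator spaces. She showed that the $C^*$-algebras among them are Kaplansky's dual algebras, which are those with a faithful representation by compact operators. She also suggested that such descriptions should have variants for the whole class.

Hilbert space is too small for this purpose. One is therefore led to a question which makes sense for any Banach space $X$: when is $X$ isometric to a subspace of $\K(Y,Y^*)$, for a space $Y$ with prescribed geometry? Our aim is to answer this for separable $X$ and the three usual classes of $Y$. We prove that $Y$ can be chosen
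\begin{enumerate}
\item[(A)] reflexive, if and only if $X^*$ is separable (Theorem \ref{reflexive});
\item[(B)] superreflexive, if and only if $X$ has an equivalent asymptotically uniformly smooth norm (Theorem \ref{super});
\item[(C)] uniformly convex, if and only if the given norm of $X$ is asymptotically uniformly smooth (Theorem \ref{uc}).
\end{enumerate}
Thus asymptotic uniform smoothness is exactly the property which compact operators inherit from ordinary uniform convexity. Section 3 contains a version of (A) for operator spaces, which gives a representation of the kind Sharma proposed for every separable one-sided $M$-embedded space.

The conditions on $X$ were known to be necessary. For (A) this follows from the work of Feder and Saphar \cite{FS}. The asymptotic smoothness of spaces of compact operators and of injective tensor products was established, in increasing generality, in \cite{DKRRZ,GLR,Ca}. What we add is sufficiency. The closest earlier results in that direction concern the extreme case of asymptotically flat norms, where Kalton and Werner \cite{KW} and Godefroy, Kalton and Lancien \cite{GKL1} obtain almost isometric and isomorphic embeddings into $c_0\subset\K(\ell^2)$. Spaces with separable dual are also known to embed in spaces with a shrinking basis \cite{Zi,GMS}, even isometrically \cite{Ku}, and in isomorphic preduals of $\ell^1$ \cite{FOS}.

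Several ingredients of the proofs are borrowed. The selection in Lemma \ref{tree} is of the type used by Ghoussoub, Maurey and Schachermayer \cite{GMS}. The kernel built from it imitates Baire's realization of a function of the first class as the diagonal of a separately continuous function. Lemma \ref{interp} is a bilinear form of the factorization in \cite{DFJP}, an isometric linear version of which is in \cite{LNO}. The estimate in Lemma \ref{young} is modelled on Young's integral \cite{Yo}.

Scalars are real or complex, except that operator spaces are complex; for the latter we follow \cite{BLM,ER2}. A bounded bilinear form on $Y$ is {\em compact} if the associated operator $Y\to Y^*$ is compact. For a bilinear map $\beta:Y\times Y\to X^*$ and $x\in X$, we write $\beta_x(y,z)=\beta(y,z)(x)$. A space is {\em superreflexive} if it has an equivalent uniformly convex norm. Put
\[
\bar\rho_X(\tau)=\sup_{\norm{x}=1}\ \inf_{X_0}\ \sup_{h\in\Ball{X_0}}\norm{x+\tau h}-1,
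\]
where $X_0$ runs over the closed subspaces of finite codimension. The norm of $X$ is {\em asymptotically uniformly smooth} (AUS) if $\bar\rho_X(\tau)/\tau\to0$ as $\tau\to0$. This property passes to subspaces. A separable space has an equivalent AUS norm if and only if its Szlenk index is at most $\omega$ (see \cite{KOS,GKL2}).

We will use the following known facts. In the complex case the first two are applied to the underlying real space.
\begin{enumerate}
\item[(I)] If $X^*$ is separable, it has an equivalent dual norm $|\cdot|$ such that $f_n\to f$ in norm whenever $f_n\to f$ in the $w^*$-topology and $|f_n|\to|f|$. See \cite[Proposition 1.b.11]{LT}.
\item[(II)] If $X$ is separable and has an equivalent AUS norm, then there are an equivalent dual norm $|\cdot|$ on $X^*$ and constants $c'>0$, $q\ge1$ with the following property. If $|f_n|\le1$, $|f_n-f|\ge\epsilon$ and $f_n\to f$ in the $w^*$-topology, then $|f|\le1-c'\epsilon^q$. See \cite{KOS}, and also \cite{GKL2}. By homogeneity we may arrange that $|\cdot|\le\norm{\cdot}$ and that, for some $c>0$ and all $w^*$-convergent sequences $f_n\to f$ in $\Ball{X^*}$,
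\begin{equation}\label{kk}
|f|+c\liminf_n\norm{f_n-f}^q\le\liminf_n|f_n| .
\end{equation}
\item[(III)] If $Y$ is reflexive, the natural map from the Banach space projective tensor product $Y\otimes_\pi Y$ to $\K(Y,Y^*)^*$ is a metric quotient map \cite{FS}.
\item[(IV)] Let $E\subset A$ be a contractive inclusion of Banach spaces, and let $0<\theta<1$. The real interpolation space $(E,A)_{\theta,2}$ is reflexive if the inclusion is weakly compact, and superreflexive if $A$ is a Hilbert space \cite{Be}.
\end{enumerate}

\section{Representations on reflexive spaces}

\begin{defn}
A Banach space $X$ is {\em represented on} a Banach space $Y$ if there is a linear isometry from $X$ into $\K(Y,Y^*)$.
\end{defn}

{\bf Remarks.} 1) \ The space $\K(Y,Y^*)$ is a corner of $\K(Y\oplus_2Y^*)$, and $\K(Y,Z)$ is represented on $Y\oplus_2Z^*$. So in (A) and (B) one may equally well use $\K(Y)$. In (C) one may use $\K(Y,Z)$, with $Y$ uniformly convex and $Z$ uniformly smooth.

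2) \ To represent $X$ on $Y$ it is enough to find a contractive bilinear map $\beta:Y\times Y\to X^*$ such that every $\beta_x$ is compact and $\beta(\Ball{Y}\times\Ball{Y})=\Ball{X^*}$. The isometry is then $x\mapsto\beta_x$.

\medskip

By a {\em tree} we mean a rooted tree in which each node has a finite nonzero number of children. The root is $\emptyset$, the level of a node $t$ is $|t|$, and its parent is $t^-$. We write $\Delta$ for the compact metrizable space of infinite branches, $b|k$ for the node of $b\in\Delta$ at level $k$, and $\Delta_t$ for the set of branches through $t$. The last common node of two distinct branches is $a\wedge b$, and we put $b\wedge b=b$.

\begin{defn}
Let $\Omega\subset\Ball{X^*}$. A {\em tree of functionals} for $\Omega$ is a family $(g_t)$ in $\Omega$, indexed by a tree, such that
\begin{enumerate}
\item[(i)] for each $b\in\Delta$ the sequence $(g_{b|k})_k$ converges in norm, and the set of the limits $g_b$ is $\Omega$;
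\item[(ii)] for each $x\in X$ we have $g_{b|k}(x)\to g_b(x)$ uniformly in $b\in\Delta$.
\end{enumerate}
\end{defn}

Suppose that $X$ is separable. Fix a dense sequence $(x_n)_{n\ge1}$ in $\Ball{X}$, and put $d(f)=\sum_n2^{-n}|f(x_n)|$. Then $d$ is a norm, $d\le\norm{\cdot}$, and $d$ induces the $w^*$-topology on bounded sets. Let $\Omega\subset\Ball{X^*}$ be nonempty, convex and $w^*$-compact. A {\em subdivision} of $\Omega$ is a family $(C_t)$ of nonempty $w^*$-compact convex sets, indexed by a tree, with three properties: $C_\emptyset=\Omega$, each $C_t$ is the union of the sets attached to the children of $t$, and $C_t$ has $d$-diameter at most $2^{1-|t|}$.

One builds a subdivision level by level, by intersecting with small closed $d$-balls. At each node the $d$-diameters of the children can be made as small as we please. Along a branch $b$ the sets $C_{b|k}$ shrink to a point $f_b$, and every point of $\Omega$ arises in this way.

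\begin{lemma}\label{tree}
If $X^*$ is separable, then every nonempty $w^*$-compact convex set $\Omega\subset\Ball{X^*}$ has a tree of functionals.
\end{lemma}
\begin{proof}
Take a subdivision $(C_t)$, and let $g_t$ be a point of $C_t$ at which the norm $|\cdot|$ of (I) is least. Then $d(g_{b|k}-f_b)\le2^{1-k}$ and $|g_{b|k}|\le|f_b|$. By $w^*$-lower semicontinuity $|g_{b|k}|\to|f_b|$, so $g_{b|k}\to f_b$ in norm. The bound on $d$ gives (ii).
\end{proof}

To a tree of functionals we attach a symmetric contractive bilinear map and a seminorm on $\ell^1(\Delta)$:
\begin{equation}\label{kernel}
\beta(\mu,\nu)=\sum_{a,b\in\Delta}\mu(a)\nu(b)\,g_{a\wedge b},\qquad p_0(\mu)=\sup_{b\in\Delta}\norm{\beta(\mu,\delta_b)} .
\end{equation}
If $p$ is a seminorm on a space $E$, then $E_p$ denotes the completion of $E/\ker p$ for $p$.

\begin{lemma}\label{compact}
Each form $\beta_x$ is compact, and the canonical map $\ell^1(\Delta)\to\ell^1(\Delta)_{p_0}$ is weakly compact.
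\end{lemma}
\begin{proof}
Replace $a\wedge b$ in \eqref{kernel} by the last common node of $a|k$ and $b|k$. This gives a form of finite rank. By condition (ii) these forms converge in norm to $\beta_x$.

The space $\ell^1(\Delta)_{p_0}$ is the closed span in $\ell^\infty(\Delta,X^*)$ of the functions $u_b:a\mapsto g_{a\wedge b}$. By the theorems of Eberlein--\v Smulian and Krein, it suffices to show that each sequence $(u_{b_n})$ has a weakly convergent subsequence. We may assume that $b_n\to b$, that $b_n\ne b$, and that the levels $k_n=|b_n\wedge b|$ strictly increase. The sets $D_n=\Delta_{b_n|(k_n+1)}$ are then pairwise disjoint.

Let $a\notin D_n$. If $a$ does not pass through $b|k_n$, then $a\wedge b_n=a\wedge b$. Otherwise $a\wedge b_n=b|k_n$, while $a\wedge b$ is either $b$ or a node of $b$ of level at least $k_n$. Hence, outside $D_n$, the function $u_{b_n}-u_b$ is bounded by $\sup_{l\ge k_n}\|g_{b|l}-g_{b|k_n}\|$, which tends to $0$. So $(u_{b_n}-u_b)$ is the sum of a norm null sequence and a bounded disjointly supported sequence. The latter is weakly null, since its finite sums with unimodular coefficients are uniformly bounded.
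\end{proof}

\begin{lemma}\label{interp}
Let $E$ be a Banach space with a seminorm $p\le\norm{\cdot}$. Let $\beta:E\times E\to X^*$ be a bilinear map such that every $\beta_x$ is compact. Suppose that, for some $0<\gamma<1$ and some $C_0$,
\begin{equation}\label{holder}
\norm{\beta(\mu,\nu)}\le C_0\,G(\mu)G(\nu),\quad\text{where}\quad G(\mu)=p(\mu)^\gamma\norm{\mu}^{1-\gamma}.
\end{equation}
Then there are a Banach space $Y$, an operator $J:E\to Y$ with dense range, and a constant $C$ such that:
\begin{enumerate}
\item[(i)] $p(\mu)\le\norm{J\mu}\le C\,p(\mu)^{\gamma/2}\norm{\mu}^{1-\gamma/2}$ for all $\mu\in E$;
\item[(ii)] $\beta(J\mu,J\nu)=\beta(\mu,\nu)$ defines a bounded bilinear map $\beta:Y\times Y\to X^*$, and every $\beta_x$ is compact on $Y$;
\item[(iii)] $Y$ is reflexive if $E\to E_p$ is weakly compact, and superreflexive if $E_p$ is a Hilbert space.
\end{enumerate}
\end{lemma}
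\begin{proof}
The hypotheses pass to $E/\ker p$, so we may assume that $E\subset A=E_p$. Put $\theta=\gamma/2$, and give $Y=(E,A)_{\theta,2}$ the norm
\[
\norm{y}_Y^2=\sum_{n\ge0}4^{n(1-\theta)}\kappa_n(y)^2,\qquad
\kappa_n(y)=\inf_{\mu\in E}\big(\norm{y-\mu}_A+2^{-n}\norm{\mu}\big).
\]
Let $J$ be the inclusion. The density of $E$ and the inequalities in (i) are standard, and (iii) is (IV).

Let $\mu\in E$ with $\norm{\mu}_Y\le1$. Choose $\mu_n\in E$ with
\[
\norm{\mu_n}\le2\cdot2^{n\theta},\qquad p(\mu-\mu_n)\le2\cdot2^{-n(1-\theta)},
\]
and put $\mu_{-1}=0$. Since $\theta(1-\gamma)-(1-\theta)\gamma=-\theta$, we have
\[
G(\mu_n-\mu_{n-1})\le6\cdot2^{-n\theta},\qquad G(\mu-\mu_n)\to0 .
\]
Decompose a second such element $\nu$ in the same way. By \eqref{holder},
\[
\beta(\mu,\nu)=\sum_{n,m\ge0}\beta(\mu_n-\mu_{n-1},\nu_m-\nu_{m-1}),
\]
and the series converges absolutely, with a bound independent of $\mu$ and $\nu$. So $\beta$ extends boundedly to $Y\times Y$.

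Fix $x\in\Ball{X}$. The same estimates give a constant $C_1$ such that, for all $k$, all $\mu$ as above, and all $\lambda\in E$,
\begin{align*}
\norm{\beta_x(\mu-\mu_k,\cdot)}_{Y^*}&\le C_12^{-k\theta},\\
\norm{\beta_x(\lambda,\cdot)}_{Y^*}&\le2\cdot2^{k\theta}\norm{\beta_x(\lambda,\cdot)}_{E^*}+C_12^{-k\theta}\norm{\lambda}.
\end{align*}
The set $\{\beta_x(\lambda,\cdot):\lambda\in\Ball{E}\}$ is totally bounded in $E^*$. By the second inequality it is totally bounded in $Y^*$. By the first, the image of $\Ball{Y}$ lies within $C_12^{-k\theta}$ of a multiple of this set, for every $k$. Hence $\beta_x$ is compact on $Y$.
\end{proof}

\begin{thm}\label{reflexive}
A separable Banach space $X$ is represented on a reflexive space if and only if $X^*$ is separable.
\end{thm}
\begin{proof}
Suppose that $X\subset\K(Y,Y^*)$ with $Y$ reflexive. Restricting the forms to a suitable separable subspace of $Y$ preserves their norms, so we may assume that $Y$ is separable. By (III), $X^*$ is then a quotient of the separable space $Y\otimes_\pi Y$.

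Conversely, suppose that $X^*$ is separable. Take a tree of functionals for $\Ball{X^*}$, and define $\beta$ and $p_0$ by \eqref{kernel}. Both $p_0(\mu)\norm{\nu}$ and $\norm{\mu}p_0(\nu)$ dominate $\norm{\beta(\mu,\nu)}$. Their geometric mean gives \eqref{holder} with $\gamma=1/2$. Lemmas \ref{compact} and \ref{interp} now provide a reflexive space $Y$ and a bounded family $y_b=J\delta_b$ with $\beta(y_a,y_b)=g_{a\wedge b}$.

It remains to adjust the norm. For $\rho>0$ let
\begin{equation}\label{S}
S=\{\lambda y_b:\ |\lambda|=1,\ b\in\Delta\}\cup\rho\,\Ball{Y}.
\end{equation}
Choose $\rho$ so small that $\norm{\beta(u,v)}\le1/2$ whenever $u,v\in S$ and one of them lies in $\rho\,\Ball{Y}$. The closed convex hull of $S$ is the unit ball of an equivalent norm $N$ on $Y$, for which $\beta$ is contractive. Finally $N(y_b)\le1$, and $\beta(y_b,y_b)=g_b$ runs through $\Ball{X^*}$. So $X$ is represented on $(Y,N)$.
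\end{proof}

\section{Representations of one-sided $M$-embedded spaces}

The matrix norms of a subspace of $\K(H)$ are computed by letting matrices act on $H^n$. We now show that they can be recovered in the same way on a reflexive space.

\begin{defn}
A {\em matricial representation} of an operator space $X$ on a Banach space $Y$ consists of a linear map $x\mapsto T_x$ from $X$ to $\K(Y,Y^*)$, together with norms $\norm{\cdot}_n$ on the spaces $Y^n$, such that:
\begin{enumerate}
\item[(i)] $\norm{\cdot}_1$ is the norm of $Y$, and $\norm{\alpha y}_m\le\norm{\alpha}\norm{y}_n$ for $\alpha\in M_{m,n}$ and $y\in Y^n$;
\item[(ii)] for every $[x_{ij}]\in M_n(X)$,
\[
\norm{[x_{ij}]}=\sup\Big\{\Big|\sum_{i,j}\ip{T_{x_{ij}}y_i}{z_j}\Big|:\ \norm{y}_n\le1,\ \norm{z}_n\le1\Big\}.
\]
\end{enumerate}
\end{defn}

\begin{thm}\label{matricial}
A separable operator space $X$ has a matricial representation on a reflexive space if and only if $X^*$ is separable.
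\end{thm}
\begin{proof}
Necessity is contained in Theorem \ref{reflexive}. Suppose that $X^*$ is separable, and let $\mathcal X=\K(\ell^2)\otimes_{\min}X$. Its dual is the operator space projective tensor product of the trace class and $X^*$ (see \cite[Chapter 10]{ER2}), and so is separable.

For $c\in\ell^2$, a row $r=(x_j)\in R_\infty(X)$ and a column $s=(x_i)\in C_\infty(X)$, write $cr=[c_ix_j]$ and $sc=[x_ic_j]$. These are elements of $\mathcal X$. Put $|c|_*^2=\sum_{i\ge1}|c_i|^2/i$. Let $\Omega$ be the set of those $f\in\Ball{\mathcal X^*}$ which satisfy
\[
|f(cr)|\le|c|_*\norm{r},\qquad|f(sc)|\le\norm{s}|c|_*
\]
for all $c$, $r$ and $s$. This set is convex and $w^*$-compact. We claim that
\begin{equation}\label{sorted}
\norm{x}=\sup\{|f(UxV)|:\ f\in\Omega,\ U,V\in M_n\text{ unitary}\},\qquad x\in M_n(X).
\end{equation}
Indeed, let $X\subset B(H)$, and let $\xi,\eta\in H^n$ be unit vectors. By the Schmidt decomposition there are unitaries $U,V\in M_n$ such that each of $\xi'=V^*\xi$ and $\eta'=U\eta$ has orthogonal components of nonincreasing norm. The $i$th components then have norm at most $i^{-1/2}$. Hence the functional $f([a_{ij}])=\sum_{i,j\le n}\langle a_{ij}\xi'_j,\eta'_i\rangle$ lies in $\Omega$. Since $f(UxV)=\ip{x\xi}{\eta}$, the claim follows.

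Take a tree of functionals $(g_t)$ for $\Omega$. On $E=\ell^1(\Delta,\ell^2)$ define a contractive bilinear map into $X^*$ by
\[
\beta(\delta_a\otimes c,\delta_b\otimes c')(x)=g_{a\wedge b}([c_ic'_jx]).
\]
Let $p(\mu)$ be the supremum of the numbers
\[
\Big|\sum_ag_{a\wedge b}(\mu(a)r)\Big|,\qquad\Big|\sum_ag_{a\wedge b}(s\mu(a))\Big|,
\]
over all $b\in\Delta$ and all rows $r$ and columns $s$ of norm at most one. Then $\norm{\beta(\mu,\nu)}$ is at most $p(\mu)\norm{\nu}$ and at most $\norm{\mu}p(\nu)$. So \eqref{holder} holds with $\gamma=1/2$.

Let $P_m:E\to E$ keep the first $m$ coordinates of $\ell^2$. The definition of $\Omega$ gives $p(\mu-P_m\mu)\le m^{-1/2}\norm{\mu}$. For $\lambda\in\ell^1(\Delta)$ we have $p(\lambda\otimes e_i)\le p_0(\lambda)$, where $p_0$ is the seminorm \eqref{kernel} for $\mathcal X$. By Lemma \ref{compact}, the map $P_m:E\to E_p$ is weakly compact and each form $\beta_x(P_m\cdot,P_m\cdot)$ is compact. Letting $m\to\infty$, we see that $E\to E_p$ is weakly compact and that each $\beta_x$ is compact. Let $Y$ and $J$ be given by Lemma \ref{interp}, so that $Y$ is reflexive, and let $T_x$ be the operator associated with $\beta_x$.

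Fix $\rho>0$, and let $S_n\subset Y^n$ consist of the tuples of the following two kinds:
\begin{enumerate}
\item[(a)] $(J(\delta_b\otimes\Gamma e_i))_{i\le n}$, where $b\in\Delta$ and $\Gamma:\ell^2_n\to\ell^2$ is a contraction;
\item[(b)] $(\alpha_iu)_{i\le n}$, where $\alpha\in\Ball{\ell^2_n}$ and $u\in\rho\,\Ball{Y}$.
\end{enumerate}
The closed convex hull of $S_n$ is the unit ball of an equivalent norm $\norm{\cdot}_n$ on $Y^n$. Every contraction in $M_{m,n}$ maps $S_n$ into $S_m$, so (i) holds once $Y$ is given the norm $\norm{\cdot}_1$.

Let $x\in M_n(X)$ have norm one, let $y,z\in S_n$, and put $\Sigma=\sum_{i,j}\beta(y_i,z_j)(x_{ij})$. If both tuples are of kind (a), with data $(a,\Gamma)$ and $(b,\Gamma')$, then
\begin{equation}\label{atoms}
\Sigma=g_{a\wedge b}(\Gamma x\Gamma'^{\,\rm t}),
\end{equation}
and so $|\Sigma|\le1$. Suppose next that $y=(\alpha_iJ\mu)$ and that $z$ is of kind (a). Then $\Sigma=\sum_ag_{a\wedge b}(\mu(a)r)$, where the row $r=\alpha^{\rm t}x\Gamma'^{\,\rm t}$ has norm at most one. Hence $|\Sigma|\le p(\mu)\le\norm{J\mu}$. By density, $|\Sigma|\le\rho$ for every $y$ of kind (b). The opposite case is the same, with columns. If both tuples are of kind (b), then $|\Sigma|\le\rho^2\norm{\beta}$.

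Thus for small $\rho$, independent of $n$, the supremum in (ii) is at most $\norm{x}$. The reverse inequality follows from \eqref{sorted} and \eqref{atoms}, by taking $a=b$ with $g_b=f$, $\Gamma=U$ and $\Gamma'^{\,\rm t}=V$.
\end{proof}

Recall that an operator space $X$ is {\em right} (resp.\ {\em left}) {\em $M$-embedded} if it is a right (resp.\ left) $M$-ideal of $X^{**}$, in the sense of \cite{BEZ}. The next result says that such a space sits in its bidual as $\K(H)$ sits in $B(H)$, namely as the set of compact elements.

\begin{coro}\label{kaplansky}
Every separable right or left $M$-embedded operator space $X$ has a matricial representation $T$ on a reflexive space $Y$. Moreover, $T$ extends to a map from $X^{**}$ onto a $w^*$-closed subspace $\mathcal S$ of $B(Y,Y^*)$ which preserves all matrix norms, and $T(X)=\mathcal S\cap\K(Y,Y^*)$.
\end{coro}
\begin{proof}
The dual of $X$ is separable by \cite[Theorem 2.10]{Sh}, so Theorem \ref{matricial} applies. Put $\K_n=\K(Y^n,(Y^n)^*)$. By (III), the inclusion of $\K_n$ in $B(Y^n,(Y^n)^*)$ extends to a $w^*$-continuous isometry on $\K_n^{**}$. Compose this with the second adjoint of the isometry $M_n(X)\to\K_n$. We obtain a $w^*$-continuous isometry on $M_n(X)^{**}=M_n(X^{**})$, which is the $n$th amplification of the one for $n=1$. In particular $\mathcal S$ is $w^*$-closed. The last assertion holds because $T(X)^{\perp\perp}\cap\K_1=T(X)$ inside $\K_1^{**}$.
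\end{proof}

{\bf Remark.} The $M$-ideal hypothesis is used only to make $X^*$ separable. We do not claim that the norms $\norm{\cdot}_n$ come from an operator space structure on $Y$, and we do not know whether the corollary holds for nonseparable $X$. Example (c) below shows that $Y$ cannot always be superreflexive.

\section{Representations on uniformly convex spaces}

We now choose the tree more carefully. For a tree of functionals $(g_t)$, let $o_t$ denote the norm diameter of the set $\{g_s:s\ge t\}$.

\begin{lemma}\label{goodtree}
Suppose that $X$ is separable and has an equivalent AUS norm. Then there are a tree of functionals $(g_t)$ for $\Ball{X^*}$, with $g_\emptyset=0$, and constants $q\ge1$ and $M$, such that:
\begin{enumerate}
\item[(i)] $\sum_i\|g_{t_i}-g_{t_{i-1}}\|^q\le M$ for every chain $t_0<t_1<\dots<t_m$;
\item[(ii)] if the norm of $X$ is itself AUS, then for each $\epsilon>0$ there is $\delta>0$ such that $\norm{g_t}>1-\delta$ implies $o_t\le\epsilon$.
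\end{enumerate}
\end{lemma}
\begin{proof}
Take $|\cdot|$, $c$ and $q$ as in \eqref{kk}. On $\Ball{X^*}$ put
\[
\psi(f)=|f|-\sqrt{1-\norm{f}} .
\]
Both terms are $w^*$-lower semicontinuous and $|\psi|\le1$. Also \eqref{kk} remains true with $\psi$ in place of $|\cdot|$. For a $w^*$-compact set $C$, let $\alpha(C)$ be the supremum of $\limsup_n\norm{f_n-f}$ over all $w^*$-convergent sequences $f_n\to f$ in $C$.

We construct a subdivision of $\Ball{X^*}$. Given $C_t$, let $f_t$ be a point of $C_t$ at which $\psi$ is least. Put $L=2^q/c$. We claim that, if $f,f'\in C_t$ and $d(f-f')$ is small enough, then
\begin{align}
\norm{f-f'}^q&\le L\big(\max\{\psi(f),\psi(f')\}-\psi(f_t)+2^{-|t|}\big),\label{first}\\
\norm{f-f'}&\le2\alpha(C_t)+2^{-|t|}.\label{second}
\end{align}
Otherwise one of these fails for pairs $(h_n,h_n')$ in $C_t$ with $d(h_n-h_n')\to0$. We may assume that both sequences $w^*$-converge to some $h\in C_t$, that $\norm{h_n-h_n'}\to\epsilon$, and that $\norm{h_n-h}\ge\norm{h_n-h_n'}/2$. Then $\epsilon\le2\alpha(C_t)$, and
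\[
\epsilon^q\le L\big(\liminf_n\psi(h_n)-\psi(h)\big)\le L\big(\liminf_n\psi(h_n)-\psi(f_t)\big).
\]
In either case this is a contradiction. We choose the children of $C_t$ so small that \eqref{first} and \eqref{second} hold for any two points of the same child.

Fix a branch $b$. Write $f_k=f_{b|k}$ and $\tau_k=\psi(f_k)-2^{1-k}$. The sequence $(\tau_k)$ increases and lies in $[-3,1]$. For $1\le k<l$, both $f_k$ and $f_l$ belong to $C_{b|k}$, so \eqref{first} at the node $b|(k-1)$ gives
\[
\norm{f_l-f_k}^q\le L(\tau_l-\tau_{k-1}).
\]
If $k_0<\dots<k_m$, each step from $j-1$ to $j$ lies in at most two of the intervals $[k_{i-1}-1,k_i]$. Therefore
\begin{equation}\label{fvar}
\sum_i\|f_{k_i}-f_{k_{i-1}}\|^q\le2^q+8L .
\end{equation}
In particular $f_k\to f_b$ in norm.

Put $\lambda_t=\frac12\diam C_t\in[0,1]$, the diameter being taken in norm. Define $g_\emptyset=0$ and
\[
g_t=(1-2^{-|t|})\big((1-\lambda_t)f_t+\lambda_tf_{t^-}\big),\qquad t\ne\emptyset .
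\]
These points lie in $\Ball{X^*}$, and
\begin{equation}\label{close}
\norm{g_t-f_t}\le2^{-|t|}+\lambda_t\norm{f_t-f_{t^-}} .
\end{equation}
By \eqref{fvar}, the sums $\sum_k\|g_{b|k}-f_{b|k}\|^q$ are bounded independently of $b$. Hence (i) holds, and $g_{b|k}\to f_b$ in norm. Also $d(g_{b|k}-f_b)\le5\cdot2^{-k}$. So $(g_t)$ is a tree of functionals for $\Ball{X^*}$.

Now suppose that the norm of $X$ is AUS, and let $0<\eta<1$. We first recall why there is $\sigma\in(0,1)$ such that each $w^*$-compact set $C\subset\Ball{X^*}$ with $\alpha(C)>\eta/4$ contains a point of norm at most $1-\sigma$. Choose $0<\tau<1$ with $\bar\rho_X(\tau)<\eta\tau/16$. Let $h_n\to h$ in the $w^*$-topology of $C$, with $\norm{h_n-h}>\eta/4$, and let $\norm{x}=1$. There is a closed subspace $X_0\subset\ker h$ of finite codimension such that $\norm{x+\tau v}\le1+\eta\tau/16$ for $v\in\Ball{X_0}$. Since $X_0^\perp$ is finite dimensional and $(h_n-h)$ is $w^*$-null,
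\[
\liminf_n\norm{h_n|_{X_0}}=\liminf_n{\rm dist}(h_n-h,X_0^\perp)\ge\eta/8 .
\]
Hence $\re h(x)+\eta\tau/8\le1+\eta\tau/16$. So $\sigma=\eta\tau/16$ will do.

Put $\delta=\eta\sigma^2/32$, and suppose that $\norm{g_t}>1-\delta$. Then $2^{-|t|}<\delta<\eta/4$. We claim that $\diam C_t\le\eta$. If not, \eqref{second} gives $\alpha(C_{t^-})>\eta/4$, so there is $u\in C_{t^-}$ with $\norm{u}\le1-\sigma$. Write $f=f_{t^-}$ and $s=\sigma/4$. By minimality,
\[
|f|-\sqrt{1-\norm{f}}\le\psi\big((1-s)f+su\big)\le|f|+s-\sqrt{s\sigma}=|f|-\sigma/4 .
\]
Thus $\norm{f_{t^-}}\le1-\sigma^2/16$. As $\lambda_t>\eta/2$, we get $\norm{g_t}\le1-\delta$, a contradiction. This proves the claim. It follows from \eqref{close} that $\norm{g_s-f_t}\le\delta+2\eta$ for every node $s\ge t$. So $o_t\le6\eta$, which proves (ii).
\end{proof}

\begin{lemma}\label{young}
Let $(g_t)$ be as in Lemma \ref{goodtree}, and let $\beta$ be given by \eqref{kernel}. Then there is a Hilbertian seminorm $p\le\norm{\cdot}$ on $\ell^1(\Delta)$ which satisfies \eqref{holder} for some $\gamma$, and also
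\begin{equation}\label{pdist}
p(\delta_a-\delta_b)^2\le o_{a\wedge b},\qquad a\ne b .
\end{equation}
\end{lemma}
\begin{proof}
Put $r=q+1\ge2$. Let $V(t)$ be the maximum of $\sum_i\|g_{t_i}-g_{t_{i-1}}\|^r$ over all chains $t_0<\dots<t_m\le t$. With $M'=r2^{r-1}+M$, we claim that
\begin{equation}\label{control}
\norm{g_t-g_s}^r\le V(t)-V(s)\le M'o_s,\qquad s\le t .
\end{equation}
For the first inequality, extend an optimal chain for $s$ by the nodes $s$ and $t$. For the second, take any chain for $t$. At most one consecutive pair satisfies $t_{i-1}<s<t_i$, and replacing $t_i$ by $s$ in that term changes it by at most $r2^{r-1}o_s$. The terms with $t_{i-1}\ge s$ add up to at most $Mo_s$, by Lemma \ref{goodtree}(i) and the choice of $r$. This proves the claim.

For $t\ne\emptyset$ put $w_t=(V(t)-V(t^-))/2M'$. The sum of these weights along any branch is at most $1$. Define
\[
p(\mu)^2=\sum_{t\ne\emptyset}w_t\,|\mu(\Delta_t)|^2,\qquad\text{where}\quad\mu(\Delta_t)=\sum_{a\in\Delta_t}\mu(a).
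\]
Then $p$ is a Hilbertian seminorm with $p(\delta_b)\le1$, so $p\le\norm{\cdot}$. The nodes which contribute to $p(\delta_a-\delta_b)$ lie on $a$ or on $b$, strictly beyond $a\wedge b$. So \eqref{control} gives \eqref{pdist}.

Let $\norm{\mu}\le1$ and $b\in\Delta$. Put $m_k=\mu(\Delta_{b|k})$ and $d_k=g_{b|k}-g_{b|(k-1)}$. Since $g_\emptyset=0$,
\[
\beta(\mu,\delta_b)=\lim_n\sum_{k=1}^nm_kd_k,\qquad|m_k|\le1,\qquad\sum_k|m_{k+1}-m_k|\le1 .
\]
Fix $n$ and $0<\eta\le1$. Proceeding from left to right, split $\{1,\dots,n\}$ into at most $2/\eta$ intervals $I$, on each of which $(m_k)$ has total variation at most $\eta$. Put $w(I)=\sum_{k\in I}w_{b|k}$ and $C_2=(2M')^{1/r}$. By \eqref{control}, the sum of the $d_k$ over any subinterval of $I$ has norm at most $C_2w(I)^{1/r}$. Summation by parts, starting from an index where $|m_k|$ is least, gives
\[
\Big\|\sum_{k\in I}m_kd_k\Big\|\le C_2\big(\min_I|m_k|+\eta\big)\,w(I)^{1/r}.
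\]
Now $\min_I|m_k|^r\,w(I)\le\min_I|m_k|^2\,w(I)\le p(\mu)^2$. Also $\sum_Iw(I)^{1/r}\le(2/\eta)^{1-1/r}$, by H\"older's inequality. Adding over $I$ and letting $n\to\infty$, we obtain
\[
\norm{\beta(\mu,\delta_b)}\le2C_2\big(\eta^{-1}p(\mu)^{2/r}+\eta^{1/r}\big).
\]
Take $\eta=p(\mu)^{1/r}$, or let $\eta\to0$ if $p(\mu)=0$. The right side is then at most $4C_2\,p(\mu)^{1/r^2}$. By homogeneity,
\[
\norm{\beta(\mu,\nu)}\le4C_2\,p(\mu)^{1/r^2}\norm{\mu}^{1-1/r^2}\norm{\nu},\qquad\mu,\nu\in\ell^1(\Delta).
\]
The same holds with $\mu$ and $\nu$ exchanged. The geometric mean of the two bounds is \eqref{holder}, with $\gamma=1/(2r^2)$.
\end{proof}

The next proposition is the known direction of (C) (compare \cite{DKRRZ,GLR,Ca}). We include a short proof of the form we need.

\begin{prop}\label{easy}
If $Y$ is uniformly convex, then $\K(Y,Y^*)$ is AUS.
\end{prop}
\begin{proof}
Let $\epsilon>0$. There is $\delta>0$ such that, for each $\phi\in\Ball{Y^*}$, the set $\{y\in\Ball{Y}:\re\phi(y)>1-2\delta\}$ has diameter at most $\epsilon$. Let $T\in\K(Y,Y^*)$ have norm one. Let $D$ be the set of pairs $(y,z)$ in $\Ball{Y}^2$ with $\re\ip{Ty}{z}>1-\delta$.

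Since $T$ is compact, there are finitely many pairs $(y_i,z_i)\in D$ such that each $(y,z)\in D$ satisfies $\norm{Ty-Ty_i}<\delta$ for some $i$. Then $\re\ip{Ty_i}{z}>1-2\delta$, and so $\norm{y-y_i}\le\epsilon$ and $\norm{z-z_i}\le\epsilon$.

Let $R\in\K(Y,Y^*)$ satisfy $\norm{R}\le1$ and $\ip{Ry_i}{z_i}=0$ for all $i$, and let $0<\tau\le\delta$. On $\Ball{Y}^2$ the quantity $\re\ip{(T+\tau R)y}{z}$ is at most $1$ outside $D$, and at most $1+2\epsilon\tau$ on $D$. Hence $\bar\rho(\tau)\le2\epsilon\tau$.
\end{proof}

\begin{thm}\label{super}
For a separable Banach space $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ has an equivalent AUS norm, that is, its Szlenk index is at most $\omega$.
\item[(ii)] $X$ is represented on a superreflexive space.
\item[(iii)] $X$ is isomorphic to a subspace of $\K(Y,Y^*)$ for some superreflexive $Y$.
\end{enumerate}
\end{thm}
\begin{proof}
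(i)$\Rightarrow$(ii) \ Take the tree of Lemma \ref{goodtree} and the seminorm $p$ of Lemma \ref{young}. The forms $\beta_x$ are compact by Lemma \ref{compact}. So Lemma \ref{interp} gives a superreflexive space $Y$ and vectors $y_b=J\delta_b$. Renorm $Y$ by the closed convex hull of the set $S$ in \eqref{S}, as in Theorem \ref{reflexive}. Then $X$ is represented on $(Y,N)$.

(ii)$\Rightarrow$(iii) \ This is trivial.

(iii)$\Rightarrow$(i) \ Give $Y$ a uniformly convex norm, and apply Proposition \ref{easy}.
\end{proof}

\begin{thm}\label{uc}
A separable Banach space is represented on a uniformly convex space if and only if its norm is asymptotically uniformly smooth.
\end{thm}
\begin{proof}
Necessity is Proposition \ref{easy}. Suppose that $X$ is AUS. Let $Y$, $S$, $N$ and the symmetric map $\beta$ be as in the proof of Theorem \ref{super}, and let $B$ be the unit ball of $N$. Recall that $\beta(y_a,y_b)=g_{a\wedge b}$. Combining Lemma \ref{goodtree}(ii), \eqref{pdist} and Lemma \ref{interp}(i), we see that for each $\epsilon>0$ there is $\delta>0$ such that
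\begin{equation}\label{margin}
\norm{\beta(y_a,y_b)}>1-\delta\quad\text{implies}\quad N(y_a-y_b)\le\epsilon .
\end{equation}

We claim that for each $\epsilon>0$ there is $\delta>0$ such that, for all $x\in\Ball{X}$ and $y,y',z\in B$,
\begin{equation}\label{slices}
\re\beta_x(y,z)>1-\delta\ \text{ and }\ \re\beta_x(y',z)>1-\delta\quad\text{imply}\quad N(y-y')\le\epsilon .
\end{equation}
First let $y,y',z\in S$, and let $\delta<1/2$ be as in \eqref{margin}. By the choice of $\rho$ we have $y=\lambda y_a$, $y'=\lambda'y_{a'}$ and $z=\lambda''y_b$, with unimodular coefficients. By \eqref{margin}, $N(y_a-y_{a'})\le2\epsilon$. Both $\lambda\beta_x(y_a,z)$ and $\lambda'\beta_x(y_{a'},z)$ are within $\sqrt{2\delta}$ of $1$, so $|\lambda-\lambda'|\le2\epsilon+2\sqrt{2\delta}$. Hence $N(y-y')\le4\epsilon+2\sqrt{2\delta}$. This proves the claim for elements of $S$.

Let $\delta_1$ work for $\epsilon/2$ on $S$, and put $\delta=\epsilon\delta_1/8$. Suppose that $y,y',z$ lie in the convex hull of $S$ and satisfy the hypothesis of \eqref{slices}. Write them as the expectations of independent, finitely valued random elements $u,u',v$ of $S$. The variables $1-\re\beta_x(u,v)$ and $1-\re\beta_x(u',v)$ are nonnegative, with means less than $\delta$. So both are less than $\delta_1$ outside an event of probability at most $2\delta/\delta_1$. Therefore
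\[
N(y-y')\le\mathbb E\,N(u-u')\le\epsilon/2+4\delta/\delta_1=\epsilon .
\]
Passing to the closure proves the claim.

Define a seminorm $N_0\le N$ by
\[
N_0(y)=\sup\{|\beta_x(y,z)|:\ x\in\Ball{X},\ z\in B\}.
\]
For $j\ge1$ let $\delta_j\le1$ correspond to $\epsilon=2^{-j}$ in \eqref{slices}. Since $Y$ is superreflexive, there is a uniformly convex norm $M_j$ with $(1-\delta_j/2)N\le M_j\le N$. For instance, take $M_j^2=(1-s)N^2+sM_0^2$, where $M_0\le N$ is an equivalent uniformly convex norm and $s>0$ is small. Put $N_j=\max\{N_0,M_j\}$, so that $N/2\le N_j\le N$.

Suppose that $N_j(v_n)\le1$, $N_j(v_n')\le1$ and $N_j(m_n)\to1$, where $m_n=(v_n+v_n')/2$. We show that
\begin{equation}\label{onescale}
\limsup_nN(v_n-v_n')\le2^{1-j}.
\end{equation}
By passing to subsequences we may assume that either $M_j(m_n)\to1$ or $N_0(m_n)\to1$. In the first case $N(v_n-v_n')\to0$. In the second case there are $x_n\in\Ball{X}$ and $z_n\in B$ with $\re\beta_{x_n}(m_n,z_n)\to1$. Since $N_0\le N_j$, the same limit holds with $v_n$ or $v_n'$ in place of $m_n$. The vectors $(1-\delta_j/2)v_n$ and $(1-\delta_j/2)v_n'$ lie in $B$, so \eqref{slices} applies to them for large $n$. This gives \eqref{onescale}.

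Finally, put
\[
\tnorm{y}^2=\tfrac12N(y)^2+\sum_{j\ge1}2^{-j-1}N_j(y)^2 .
\]
Then $N/2\le\tnorm{\cdot}\le N$ and $\tnorm{\cdot}^2\ge\frac12(N^2+N_0^2)$. By the symmetry of $\beta$ and the Cauchy--Schwarz inequality,
\[
\norm{\beta(y,z)}\le\tfrac12\big(N_0(y)N(z)+N(y)N_0(z)\big)\le\tnorm{y}\,\tnorm{z}.
\]
Since also $\tnorm{y_b}\le1$, the space $X$ is represented on $(Y,\tnorm{\cdot})$.

To see that this norm is uniformly convex, let $\tnorm{v_n}\le1$, $\tnorm{v_n'}\le1$ and $\tnorm{m_n}\to1$, with $m_n$ the midpoint. By convexity of each term, for every $j$,
\[
\tfrac12N_j(v_n)^2+\tfrac12N_j(v_n')^2-N_j(m_n)^2\to0 .
\]
So along any subsequence on which $N_j(m_n)$ converges, the numbers $N_j(v_n)$ and $N_j(v_n')$ converge to the same limit, which lies in $[1/2,2]$. After normalizing, \eqref{onescale} gives $\limsup_nN(v_n-v_n')\le2^{2-j}$. As $j$ is arbitrary, $\tnorm{v_n-v_n'}\to0$.
\end{proof}

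{\bf Examples.} The three classes are distinct, and they reach well beyond the $M$-embedded spaces.
\begin{enumerate}
\item[(a)] Every $C(K)$ with $K$ countable and compact is represented on a reflexive space. The space of convergent sequences is isomorphic to $c_0$, but it is not AUS, as one sees at the constant sequence $1$. It is therefore represented on a superreflexive space, and on no uniformly convex one.
\item[(b)] The shrinking basis of the James space satisfies an upper $\ell^2$ estimate on blocks, so that space has Szlenk index $\omega$. Hence $\K(Y)$, with $Y$ superreflexive, can contain a nonreflexive subspace with no copy of $c_0$. This never happens inside a one-sided $M$-embedded space \cite[Section 3]{Sh}.
\item[(c)] Let $X$ be the $c_0$-sum of the spaces $\ell^{1+1/n}$, with its minimal operator space structure. It is completely $M$-embedded, by \cite[Theorem III.1.6]{HWW} and \cite[Proposition 2.5]{Sh}. In the unit ball of $\ell^{n+1}\subset X^*$, each vector $\frac12(e_{k_1}+\dots+e_{k_m})$ with distinct indices and $m<2^{n+1}$ is a $w^*$-limit of such vectors with $m+1$ terms, at distance $1/2$. For large $n$ this is incompatible with \eqref{kk}. So $X$ is covered by Corollary \ref{kaplansky}, but it is not isomorphic to a space of compact operators on any superreflexive space.
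\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AE} E. M. Alfsen and E. G. Effros, {\em Structure in real Banach spaces I, II}, Ann. of Math. 96 (1972), 98--173.

\bibitem{Be} B. Beauzamy, {\em Espaces d'interpolation r\'eels: topologie et g\'eom\'etrie}, Lecture Notes in Math. 666, Springer, 1978.

\bibitem{BEZ} D. P. Blecher, E. G. Effros and V. Zarikian, {\em One-sided $M$-ideals and multipliers in operator spaces, I}, Pacific J. Math. 206 (2002), 287--319.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, {\em Operator algebras and their modules}, Oxford Univ. Press, 2004.

\bibitem{Ca} R. M. Causey, {\em Power type asymptotically uniformly smooth and asymptotically uniformly flat norms}, Positivity 22 (2018).

\bibitem{DFJP} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe{\l}czy\'nski, {\em Factoring weakly compact operators}, J. Funct. Anal. 17 (1974), 311--327.

\bibitem{DKRRZ} S. J. Dilworth, D. Kutzarova, N. L. Randrianarivony, J. P. Revalski and N. V. Zhivkov, {\em Compactly uniformly convex spaces and property $(\beta)$ of Rolewicz}, J. Math. Anal. Appl. 402 (2013), 297--307.

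\bibitem{ER1} E. G. Effros and Z.-J. Ruan, {\em Mapping spaces and liftings for operator spaces}, Proc. London Math. Soc. 69 (1994), 171--197.

\bibitem{ER2} E. G. Effros and Z.-J. Ruan, {\em Operator spaces}, Oxford Univ. Press, 2000.

\bibitem{FS} M. Feder and P. Saphar, {\em Spaces of compact operators and their dual spaces}, Israel J. Math. 21 (1975), 38--49.

\bibitem{FOS} D. Freeman, E. Odell and Th. Schlumprecht, {\em The universality of $\ell_1$ as a dual space}, Math. Ann. 351 (2011), 149--186.

\bibitem{GLR} L. Garc\'ia-Lirola and M. Raja, {\em On strong asymptotic uniform smoothness and convexity}, RACSAM 112 (2018).

\bibitem{GMS} N. Ghoussoub, B. Maurey and W. Schachermayer, {\em Slicings, selections and their applications}, Canad. J. Math. 44 (1992), 483--504.

\bibitem{GKL1} G. Godefroy, N. J. Kalton and G. Lancien, {\em Subspaces of $c_0(\mathbb N)$ and Lipschitz isomorphisms}, Geom. Funct. Anal. 10 (2000), 798--820.

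\bibitem{GKL2} G. Godefroy, N. J. Kalton and G. Lancien, {\em Szlenk indices and uniform homeomorphisms}, Trans. Amer. Math. Soc. 353 (2001), 3895--3918.

\bibitem{HWW} P. Harmand, D. Werner and W. Werner, {\em $M$-ideals in Banach spaces and Banach algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{KW} N. J. Kalton and D. Werner, {\em Property $(M)$, $M$-ideals, and almost isometric structure of Banach spaces}, J. Reine Angew. Math. 461 (1995), 137--178.

\bibitem{KOS} H. Knaust, E. Odell and Th. Schlumprecht, {\em On asymptotic structure, the Szlenk index and UKK properties in Banach spaces}, Positivity 3 (1999), 173--199.

\bibitem{Ku} O. Kurka, {\em Zippin's embedding theorem and amalgamations of classes of Banach spaces}, arXiv:1507.03899.

\bibitem{LNO} \AA. Lima, O. Nygaard and E. Oja, {\em Isometric factorization of weakly compact operators and the approximation property}, Israel J. Math. 119 (2000), 325--348.

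\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\em Classical Banach spaces I}, Springer, 1977.

\bibitem{Sh} S. Sharma, {\em Operator spaces which are one-sided $M$-ideals in their bidual}, arXiv:0902.4257.

\bibitem{Yo} L. C. Young, {\em An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\bibitem{Zi} M. Zippin, {\em Banach spaces with separable duals}, Trans. Amer. Math. Soc. 310 (1988), 371--379.

\end{thebibliography}

\end{document}
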